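\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\loc}[1]{\,\begin{tikzpicture}[baseline=-.5ex,scale=.45,thick]
  \fill[gray!15] (-1,-.9) rectangle (1,.9); #1\end{tikzpicture}\,}
\newcommand{\wall}{\draw[thin] (1,-.9) -- (1,.9);}
\newcommand{\strands}{\draw (-1,.45) -- (1,.45) (-1,-.45) -- (1,-.45);}
\newcommand{\turnb}{\draw (-1,.45) .. controls (0,.45) and (0,-.45) .. (-1,-.45);}
\newcommand{\smallarc}{\draw (1,.45) .. controls (0,.45) and (0,-.45) .. (1,-.45);}
\newcommand{\crossX}{\draw (-1,-.45) -- (-.3,-.135) (.3,.135) -- (1,.45)
  (-1,.45) -- (1,-.45);}
\newcommand{\crossY}{\draw (-1,.45) -- (-.3,.135) (.3,-.135) -- (1,-.45)
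  (-1,-.45) -- (1,.45);}

\begin{document}

\title[The splitting theorem for stated skein algebras]
{A Kauffman-style proof of the splitting theorem\\ for stated skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e proved that cutting a surface along an ideal arc induces an injective
homomorphism of stated skein algebras. We give a short proof, for all punctured
bordered surfaces and all ground rings, that does not use the diamond lemma. The
idea is to arrange the endpoints of a tangle along each boundary edge by state
rather than by height. The ordinary Kauffman bracket, corrected by a power of
$q$, then respects the boundary relations and is a complete invariant of stated
skeins.
\end{abstract}

\maketitle

\section{The theorem}

Let $R$ be a commutative ring with an invertible element $q^{1/2}$, and put
$\delta=-q^2-q^{-2}$. Let $\Sigma$ be a compact oriented surface, not necessarily
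connected, with finitely many points removed, at least one from each boundary
circle. The components of $\partial\Sigma$ are open intervals, called
\emph{edges}.

A \emph{tangle} is a compact, framed, unoriented, properly embedded $1$-manifold
in $\Sigma\times(0,1)$ with a \emph{state} $s(x)=\pm1$ at each endpoint $x$. The
framing is vertical at the endpoints, and endpoints over the same edge have
distinct \emph{heights} in $(0,1)$. Isotopies stay within this class. A
\emph{diagram} on $\Sigma$ records the crossings, the states, and the height
order on each edge. A \emph{planar isotopy} is an ambient isotopy of $\Sigma$.

We draw an edge running north, with the surface to its west. An endpoint thus
has a position along the edge (north or south) and, independently, a height
(higher or lower). A pair of endpoints on one edge is \emph{reversed} if the
higher one lies south of the lower one.

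The following symbols denote diagrams that agree outside the half-disc shown:
\[
T=\loc{\wall\strands}\qquad TX=\loc{\wall\crossX}\qquad
TX^{-1}=\loc{\wall\crossY}\qquad T^\cap=\loc{\wall\turnb}.
\]
So $T$ has two adjacent ends on the edge, and $T^\cap$ joins them. The diagram
$TX$ has an extra crossing whose overpass runs from northwest to southeast, and
$TX^{-1}$ has the opposite crossing. We write $A=\loc{\wall\smallarc}$ for a
small arc. A superscript $\ve\ve'$ means that \emph{the higher end has state
$\ve$ and the lower end has state $\ve'$}. The pair is reversed in
$\overline T^{\,\ve\ve'}$, and is not reversed in $T^{\ve\ve'}$.

The \emph{stated skein algebra} $\cS(\Sigma)$ of \cite{Le} is the $R$-module
generated by isotopy classes of tangles, with product given by stacking, subject
to the local relations
\begin{gather}
\loc{\crossX}=q\loc{\strands}+q^{-1}\loc{\turnb\smallarc},\label{skein}\\
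\loc{\draw (0,0) circle (.5);}=\delta,\label{loop}\\
A^{++}=A^{--}=0,\qquad A^{+-}=q^{-1/2},\label{arc}\\
T^{-+}=q^2\,T^{+-}+q^{-1/2}\,T^\cap.\label{order}
\end{gather}
In \eqref{arc} and \eqref{order} the two ends are consecutive in height on their
edge. Relation \eqref{skein} is Kauffman's. In our notation it gives
$TX^{\pm1}=q^{\pm1}T+q^{\mp1}(T^\cap\sqcup A)$.

Let $a\ne b$ be edges of $\Sigma$. Glue them, compatibly with the orientation,
to get $\Sigma'=\Sigma/(a=b)$, and let $c\subset\Sigma'$ be their common image.
A tangle over $\Sigma'$ is \emph{transverse} if it meets the wall $c\times(0,1)$
transversally, at distinct heights, and with vertical framing. A \emph{lift} of
it is obtained by choosing a state at each of these intersection points and then
cutting along the wall.

\begin{theorem}[L\^e {\cite[Theorem 1]{Le}}]\label{main}\
\begin{enumerate}
\item[(a)] There is a unique $R$-algebra homomorphism
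$\rho\colon\cS(\Sigma')\to\cS(\Sigma)$ that sends every transverse tangle to the
sum of its lifts.
\item[(b)] The map $\rho$ is injective.
\item[(c)] For four distinct edges $a_1,b_1,a_2,b_2$, the two orders of cutting
give the same map $\cS(\Sigma/(a_1=b_1,\,a_2=b_2))\to\cS(\Sigma)$.
\end{enumerate}
\end{theorem}

\section{Earlier proofs, and what is new}

The simplest complete proof of Theorem~\ref{main} known to us is the original
one. For (a), L\^e checks three moves at the cut: passing a turnback, passing a
crossing, and exchanging two heights. Part (b) is a leading-term argument, and
its difficulty lies in finding a basis of $\cS(\Sigma)$. L\^e turns
\eqref{skein}--\eqref{order} into a rewriting system, proves termination,
classifies and resolves its overlaps, and applies the diamond lemma of Sikora and
Westbury \cite{SW}. This gives \cite[Theorem 2.8]{Le}. The two new edges carry
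opposite height orders, so he also uses a variant for arbitrary orientations of
the edges \cite[Theorem 2.11]{Le}. Korinman's survey \cite[\S2.2]{Ko} calls the
basis theorem for ordinary skein algebras ``an easy exercise'', and the stated
one ``a highly non trivial result based on the Diamond lemma''.

Later treatments of the general case rely on the same input. Bloomquist and L\^e
\cite{BL} extend the splitting map to $3$-manifolds, and refer to the bases for
injectivity on surfaces. Higgins \cite{Hi}, working with $SL_3$, reduces
injectivity to one special cut and settles that by the diamond lemma. L\^e and
Sikora \cite[Proposition 7.11]{LS} prove injectivity for all $SL_n$ without
diagram bases, provided every component of $\Sigma'$ has boundary. That
hypothesis excludes the ordinary skein algebras of punctured surfaces. Some input
special to surfaces is necessary, since injectivity can fail for $3$-manifolds
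\cite{CL}.

\smallskip
\noindent\textbf{What is new.}
We replace the rewriting theory by a closed formula,
\[
N(D)=q^{w(D)}\br D,
\]
which gives the coordinates of any diagram $D$ whose endpoints are sorted by
state (Proposition~\ref{bracket}). Here $\br D$ is Kauffman's state sum and
$w(D)$ is a signed count of reversed pairs. The formula is verified in the same
way as Kauffman's formula for the Jones polynomial, by one-line computations on
two strands. In particular, L\^e's relation \eqref{order} becomes the skein
relation \eqref{skein} at a single crossing. There is no confluence theorem and
no analysis of overlaps. The formula allows every height order, so no second
basis theorem is needed either. A smaller saving occurs in (a), where only the
turnback requires a computation.

\smallskip
\noindent\textbf{What is borrowed.}
The state sum is Kauffman's \cite{Ka}. When all states are $+$,
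Proposition~\ref{bracket} amounts to Muller's basis theorem
\cite[Lemma 4.1]{Mu}. Sorting was suggested by treating the two states as two of
Muller's marked points; other links between the two theories appear in
\cite{Le,LY}. The weights in $w$ agree with L\^e's height exchange relations
\cite[Lemma 2.4]{Le}. The turnback identity and the final leading-term argument
are L\^e's, and we prove both below.

No result of \cite{Le} is assumed. We use only general position, including
Reidemeister's theorem in the form stated in the next section, and Kauffman's
observation \cite{Ka} that a planar isotopy invariant of diagrams satisfying
\eqref{skein} and \eqref{loop} is unchanged by the framed Reidemeister moves.

\section{Sorting the endpoints}

When two adjacent endpoints slide past each other, keeping their heights, the
higher strand passes over the lower one. This gives the \emph{exchange moves}
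\begin{equation}\label{exchange}
T^{\ve\ve'}\simeq\overline{TX}^{\,\ve\ve'},\qquad
\overline T^{\,\ve\ve'}\simeq(TX^{-1})^{\ve\ve'}.
\end{equation}
These are isotopies, and the two heights need not be consecutive. Reidemeister's
theorem says that a generic isotopy of tangles changes the diagram by planar
isotopies, by framed Reidemeister moves, and by an exchange move each time two
endpoints pass each other.

Call a diagram \emph{sorted} if on each edge all $+$ endpoints lie north of all
$-$ endpoints. No condition is placed on the heights.

\begin{lemma}\label{slide}\
\begin{enumerate}
\item[(i)] The endpoints of a tangle can be slid to any prescribed positions on
their edges by a height-preserving isotopy supported near the boundary. In
particular, every tangle has a sorted diagram. It also has a diagram with no
reversed pair.
\item[(ii)] Sorted diagrams of isotopic tangles are related by planar isotopies,
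framed Reidemeister moves, and exchange moves with $\ve=\ve'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use coordinates $(y,r)\in\mathbb R\times[0,1)$ on a collar of an edge, with
$y$ increasing northward. Let the endpoints on this edge have positions $y_i$ and
heights $h_i$. Take narrow bump functions $\varphi,\psi$ equal to $1$ near $0$.
Since the $h_i$ are distinct, the shear
\begin{equation}\label{shear}
(y,r,h)\longmapsto\Bigl(y+\varphi(r)\sum_i d_i\,\psi(h-h_i),\ r,\ h\Bigr)
\end{equation}
moves the $i$th endpoint by $d_i$ and keeps its framing vertical. Scaling the
$d_i$ gives an isotopy.

(ii) Take an isotopy between the two tangles. At each time $t\in[0,1]$ apply
\eqref{shear} with $d_i=(1-t)y_i(0)+t\,y_i(1)-y_i(t)$. This gives an isotopy
between the same tangles in which all positions vary linearly. A $+$ endpoint is
north of a $-$ endpoint on its edge at $t=0$ and at $t=1$, hence at all times.
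This remains true after a small perturbation that makes the isotopy generic.
\end{proof}

\section{The bracket of a sorted diagram}

A component of a crossingless diagram is \emph{trivial} if it bounds a disc in
$\Sigma$, either alone or together with an interval of an edge. Let $B(\Sigma)$
be the set of planar isotopy classes of sorted diagrams with no crossings, no
trivial components and no reversed pairs. Let $RB(\Sigma)$ be the free $R$-module
on this set.

For a sorted diagram $D$, define $\br D\in RB(\Sigma)$ as follows. Forget the
heights, and sum over all smoothings of the crossings with the weights in
\eqref{skein}. In each smoothing erase the trivial components, with a factor
\[
\delta\ \text{ for a circle},\qquad
0\ \text{ for an arc with equal states},\qquad
q^{-1/2}\ \text{ for an arc with opposite states}.
\]
What remains, with heights increasing northward, is an element of $B(\Sigma)$.
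Put
\[
w(D)=-\sum_{\{x,y\}\text{ reversed in }D}s(x)s(y),\qquad N(D)=q^{w(D)}\br D .
\]

\begin{proposition}\label{bracket}
Evaluating $N$ on any sorted diagram of a tangle defines an $R$-linear
isomorphism $N\colon\cS(\Sigma)\to RB(\Sigma)$. It is inverse to the natural map
$RB(\Sigma)\to\cS(\Sigma)$.
\end{proposition}

\begin{proof}
\emph{Isotopy invariance.}
By construction $N$ is invariant under planar isotopy and satisfies \eqref{skein}
and \eqref{loop}. So it is invariant under framed Reidemeister moves. An exchange
move with $\ve=\ve'$ inserts a crossing $X^{\pm1}$. This multiplies the bracket
by $q^{\pm1}$, because the other smoothing contains a trivial arc with equal
states. It also changes $w$ by $\mp1$, because the pair becomes, or ceases to be,
reversed, and no other pair is affected. By Lemma~\ref{slide}, $N$ is an
invariant of tangles.

\smallskip
\emph{The relations.}
Sorting takes place near the boundary, so this invariant satisfies \eqref{skein}
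and \eqref{loop}. The terms of \eqref{arc} or \eqref{order} differ only in a thin
half-ball whose range of heights contains no other endpoint of that edge. Keep
the half-ball fixed and slide the other endpoints over or under it, the $+$ ones
to its north and the $-$ ones to its south. Sort the other edges too. Now every
term except $T^{-+}$ is sorted.

Any third endpoint forms a reversed pair with both of the displayed ends or with
neither. If the displayed ends have opposite states, these two contributions to
$w$ cancel. So erasing $A^{+-}$ does not change $w$, and \eqref{arc} holds by the
definition of the bracket. For the same reason $T^{+-}$ and $T^\cap$ have the
same value $w_0$ of $w$. By \eqref{exchange}, the tangle $T^{-+}$ has the sorted
diagram $\overline{TX}^{\,-+}$, for which $w=w_0+1$. Smoothing its extra crossing
gives
\[
N(T^{-+})=q^{w_0+1}\bigl(q\,\br{T^{+-}}+q^{-1}q^{-1/2}\br{T^\cap}\bigr)
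=q^2N(T^{+-})+q^{-1/2}N(T^\cap).
\]
This is \eqref{order}. Hence $N$ is well defined on $\cS(\Sigma)$.

\smallskip
\emph{Bijectivity.}
Clearly $N(D)=D$ for $D\in B(\Sigma)$, so it suffices to show that $B(\Sigma)$
spans $\cS(\Sigma)$. Start from a diagram with no reversed pair. By \eqref{skein}
and \eqref{arc}, relation \eqref{order} can be written $T^{-+}=q\,(TX)^{+-}$.
Repeated use of this sorts the states and creates no reversed pair. Now smooth
the crossings by \eqref{skein}, and erase the trivial components, innermost
first, by \eqref{loop} and \eqref{arc}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection*{The turnback identity}
Let $C_{\ve\ve'}$ be the scalar value of $A^{\ve\ve'}$. Three values are given by
\eqref{arc}. Applying \eqref{order} to a small arc gives the fourth,
$C_{-+}=q^{3/2}+q^{-1/2}\delta=-q^{-5/2}$. Thus \eqref{order} says that
\begin{equation}\label{contract}
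\sum_{\ve,\ve'}C_{\ve\ve'}\,T^{\ve\ve'}=-q^{-3}\,T^\cap .
\end{equation}
A crossing $X^{-1}$ next to a turnback is a curl, of value $q^{-1}+q\delta=-q^3$.
Hence $(TX^{-1})^\cap=-q^3T^\cap$, and by \eqref{exchange} the reversed arc
$\overline A^{\,\ve\ve'}$ has value $\overline C_{\ve\ve'}=-q^3C_{\ve\ve'}$.
Apply \eqref{contract} to $T$ and to $TX^{-1}$, and use \eqref{exchange} once
more. The result is
\begin{equation}\label{turnback}
\sum_{\ve,\ve'}\overline C_{\ve\ve'}\,T^{\ve\ve'}\;=\;T^\cap\;=\;
\sum_{\ve,\ve'}C_{\ve\ve'}\,\overline T^{\,\ve\ve'} .
\end{equation}

\subsection*{Parts (a) and (c)}
Let $D$ be a diagram on $\Sigma'$ that is transverse to $c$ and has no crossing
on $c$. Give the points of $D\cap c$ heights that increase northward along $a$,
and let $\rho(D)\in\cS(\Sigma)$ be the sum of the lifts. In these lifts no pair
on $a$ is reversed and every pair on $b$ is reversed.

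We claim that $\rho(D)$ is invariant under planar isotopy. Since $\rho$ satisfies
\eqref{skein} at each crossing of $D$, we may assume that $D$ has no crossings.
A generic isotopy then keeps $D$ transverse to $c$, except at finitely many
moments when a turnback passes through $c$. Between these moments the lifts
change only by isotopy. At such a moment two intersection points appear or
disappear. They are adjacent on $c$, hence consecutive in height. Fix the states
at all the other points. Invariance is then the left equality of
\eqref{turnback} if the small arc cut off by $c$ lies on the side of $b$, and the
right equality if it lies on the side of $a$. This proves the claim.

Every Reidemeister move, exchange move and defining relation on $\Sigma'$ takes
place in a disc or a boundary half-disc. A planar isotopy shrinks it away from
$c$, and then the same move or relation holds in each lift. So $\rho$ defines a
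linear map $\cS(\Sigma')\to\cS(\Sigma)$.

Now let $\alpha$ be any transverse tangle. Apply the shear \eqref{shear} in a
two-sided collar of $c$, sliding the intersection points until their heights
increase northward along $a$. This isotopy preserves the wall and all heights, so
it induces an isotopy of every lift. Afterwards the lifts are those used to
define $\rho$ on a diagram of the tangle. Hence $\rho(\alpha)$ is the sum of the
lifts of $\alpha$.

Transverse tangles span $\cS(\Sigma')$, so $\rho$ is unique. The lifts of a
stacked product are the products of the lifts, and the empty tangle lifts to the
empty tangle. So $\rho$ is an algebra homomorphism, which proves (a). For (c),
make a tangle transverse to both walls. Either composite sends it to the sum over
all choices of states on both walls.

\subsection*{Part (b)}
Let $0\ne x\in\cS(\Sigma')$. By Proposition~\ref{bracket} we can write
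$x=\sum_i r_iD_i$ with distinct $D_i\in B(\Sigma')$ and nonzero $r_i\in R$. Draw
$D_i$ transverse to $c$, with the least possible number $k_i$ of intersection
points. Let $E_i$ be $D_i$ cut along $c$, with all new states $+$ and with
heights increasing northward on every edge.

Each $E_i$ lies in $B(\Sigma)$. Indeed, it is sorted and has no crossings. A
trivial circle, or a trivial arc on an edge other than $a$ and $b$, would already
be trivial in $D_i$. An innermost trivial arc on $a$ or $b$ could be pushed
across $c$ to lower $k_i$. Moreover the $E_i$ are distinct, because joining the
ends on $a$ to the ends on $b$, in order, recovers the isotopy class of $D_i$
from that of $E_i$.

Call the sum of the states on $a$ the \emph{charge}. The map $N$ preserves
charge, since the only arcs it erases with a nonzero factor have opposite states
on a single edge. Let $k=\max_i k_i$. A lift of $D_i$ has charge $k$ exactly when
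$k_i=k$ and all its new states are $+$. That lift is sorted, and it differs from
$E_i$ only in that the $k(k-1)/2$ pairs on $b$ are reversed. So the part of
$N(\rho(x))$ of charge $k$ is
\[
q^{-k(k-1)/2}\sum_{i\,:\,k_i=k}r_iE_i .
\]
This is a nonzero element of the free module $RB(\Sigma)$. Hence $\rho(x)\neq0$.
\qed

\end{document}
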